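\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Mat}{M}
\newcommand{\kk}{\boldsymbol{k}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\s}{\sigma}
\newcommand{\qlb}{\overline{\mathbb{Q}}_\ell}
\newcommand{\zlb}{\overline{\mathbb{Z}}_\ell}
\newcommand{\flb}{\overline{\mathbb{F}}_\ell}

\title[Distinguished cuspidal $\ell$-modular representations]
{Cuspidal $\ell$-modular representations of $\GL_n(F)$ distinguished
by a Galois involution: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
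\subjclass[2010]{22E50, 11F70, 20C20}
\keywords{Cuspidal representations, distinction, intertwining operators,
lifting, modular representations}

\begin{document}

\begin{abstract}
Kurinczuk, Matringe and S\'echerre have determined which cuspidal
$\ell$-modular representations of $\GL_n(F)$ are distinguished by $\GL_n(F_0)$,
for a quadratic extension $F/F_0$ of non-Archimedean local fields of odd
residual characteristic $p\neq\ell$. They are those with a distinguished
$\ell$-adic lift if $\ell$ is odd, and the conjugate-self-dual ones if $\ell=2$.
We give short proofs of both theorems. For odd $\ell$, after the known reduction
to a finite general linear group, we only need to average a vector and to apply
one intertwining operator to one invariant function. For $\ell=2$, we write down
the invariant linear form directly, as the square root of a quadratic form.
\end{abstract}

\maketitle

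\section{Introduction}

\subsection{}
Throughout this article, $F/F_0$ is a quadratic extension of non-Archimedean
local fields of odd residual characteristic $p$, with non-trivial automorphism
$\s$, and $\ell\neq p$ is a prime. A smooth representation $\pi$ of $\GL_n(F)$
is \emph{distinguished} if it has a non-zero linear form invariant under
$\GL_n(F_0)$. It is \emph{$\s$-self-dual} if its contragredient $\pi^\vee$ is
isomorphic to $\pi^\s=\pi\circ\s$. The problem is to decide which cuspidal
$\flb$-representations are distinguished.

\subsection{}
Distinguished irreducible representations are $\s$-self-dual
(\cite{Sec} Theorem 4.1), and a cuspidal $\flb$-representation with a
distinguished lift to $\qlb$ is distinguished (\cite{KM} Theorem 3.4).
For supercuspidal representations, the problem was solved by S\'echerre
\cite{Sec}. For all cuspidal representations, it was reduced to finite groups by
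Kurinczuk, Matringe and S\'echerre in \cite{KMS1}, and solved by them in
\cite{KMS2}, whose two main theorems are the following.

\begin{theo}\label{main1}
Let $\ell$ be odd. A cuspidal $\flb$-representation of $\GL_n(F)$ is
distinguished if and only if one of its lifts to $\qlb$ is distinguished.
\end{theo}

\begin{theo}\label{main2}
Over an algebraically closed field of characteristic $2$, the distinguished
cuspidal representations of $\GL_n(F)$ are exactly the $\s$-self-dual ones.
\end{theo}

The purpose of this article is to give simpler proofs of these theorems.

\subsection{}
In \cite{KMS2}, Theorem \ref{main1} is obtained by attaching to a hypothetical
counterexample a Rankin--Selberg gamma factor which equals both $-1$ and $1$.
The first value comes from the $\ell$-modular Rankin--Selberg theory over $F$,
an epsilon factor computed by Bushnell and Henniart, and the classification in
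\cite{KMS1} of the representations having a distinguished lift. The second
comes from a comparison with Rankin--Selberg factors over the residue field, a
modular variant of a theorem of Ok, and the Godement--Jacquet factors computed
in the companion paper \cite{KMSGJ}.

We keep the reduction to finite groups of \cite{KMS1}, and the idea from
\cite{KMS2} of evaluating a gamma factor twice. None of the other ingredients
just listed is needed.

\subsection{}
Let us describe the argument. We are given a distinguished cuspidal
representation $V$ of $\GL_n(\kk)$, where $\kk$ is a finite field with $q$
elements and distinction refers to the fixed points $H$ of an involution. We may
suppose that $V$ is not supercuspidal. It is then a subquotient of a product
$\rho\times\dots\times\rho$ of $r\geq2$ copies of a supercuspidal representation
$\rho$ of $\GL_d(\kk)$.

The mirabolic subgroup of $H$ has index $q^{n/2}-1$. If $\ell$ does not divide
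this index, an average shows that \emph{every} lift of $V$ is distinguished.

If $\ell$ divides it, then $r$ is odd and $\rho$ is distinguished. Consider the
standard intertwining operator from $V\times\rho$ to $\rho\times V$. It
multiplies Whittaker vectors by a scalar $\Gamma(V,\rho)$. As $V$ occurs in
$\rho\times\dots\times\rho$, this scalar is
\[
\Gamma(\rho,\rho)^r=(-1)^r\,q^{n(d-1)/2}.
\]
On the other hand, applying the operator to an $H$-invariant function supported
on a closed orbit shows that it is $q^{nd/2}$, the number of points of $H$ in a
unipotent radical. Hence $q^{n/2}\equiv-1$ mod $\ell$, which is absurd since
$\ell$ is odd.

\subsection{}
For Theorem \ref{main2}, the proof in \cite{KMS2} passes to finite groups, and
argues by induction through a study of invariant forms on induced
representations of length $3$. We stay with $\GL_n(F)$. An isomorphism
$\pi^\vee\simeq\pi^\s$ is a bilinear form $B$ on $\pi$. In characteristic $2$,
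the map $v\mapsto B(v,v)^{1/2}$ is an invariant \emph{linear} form, and the
Kirillov model shows that it is non-zero.

\subsection{}
Several of our tools have a history. The scalar $\Gamma$ is the finite analogue
of Shahidi's local coefficient. Over the complex numbers, its multiplicativity
and the value of $\Gamma(\rho,\rho)$ are in Soudry--Zelingher \cite{SZ}; we
include proofs valid in characteristic $\ell$. The link between distinction and
gamma factors was initiated by Hakim \cite{Hakim}, and intertwining operators
are used to study it over $p$-adic fields by Offen \cite{Offen} and Matringe
\cite{Mat}. The fact that a closed orbit detects the Whittaker vector appears,
for linear forms, in \cite{KMS2} \S6.7. The condition
$q^{n/2}\not\equiv1$ is a finite counterpart of the relative banality of
\cite{KM}. In characteristic $2$, the linearity of $B(v,v)^{1/2}$ is the
observation behind Fong's lemma \cite{Fong}, and testing an invariant bilinear
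form on a Whittaker vector is an idea of Prasad \cite{Prasad}.

No result of \cite{KMS2} or \cite{KMSGJ} is used below.

\section{Notation}

\subsection{}
Representations are smooth, with coefficients in an algebraically closed field
$R$ of characteristic different from $p$. Those of finite groups have finite
dimension. Cuspidal representations are irreducible by definition, and a
\emph{supercuspidal} representation is an irreducible one which is not a
subquotient of a proper parabolically induced representation. We write
$\omega_\pi$ for the central character of $\pi$, and $\pi^H$ for its space of
vectors fixed by a subgroup $H$. The ring of integers of $F$ is $\oo$ and its
maximal ideal is $\pp$.

A \emph{lift} of an irreducible $\flb$-representation is an irreducible
$\qlb$-representation having a stable $\zlb$-lattice which reduces to it. For
general linear groups over $F$ or over a finite field, the reduction of an
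integral cuspidal representation is irreducible and cuspidal, every cuspidal
$\flb$-representation has a lift, and its lifts are cuspidal
(\cite{Vig} Chapter III).

\subsection{}
Let $\kk$ be a field with $q$ elements, $q$ being a power of $p$. We put
$G_n=\GL_n(\kk)$. Its upper unitriangular subgroup is $N=N_n$, and its mirabolic
subgroup $P=P_n$ consists of the matrices with last row $(0,\dots,0,1)$. A
non-trivial character $\psi$ of $\kk$ gives a character
$x\mapsto\psi(x_{1,2}+\dots+x_{n-1,n})$ of $N$, also written $\psi$.

Given $n=a_1+\dots+a_t$, let $M=G_{a_1}\times\dots\times G_{a_t}$ be the block
diagonal subgroup of $G_n$. Let $U$ and $U^-$ be the block upper and block lower
unitriangular subgroups, and put $Q^-=MU^-$. If $A_i$ is a representation of
$G_{a_i}$, then $A_1\times\dots\times A_t$ denotes the space of functions
\[
f:G_n\to A_1\otimes\dots\otimes A_t,\qquad
f(yg)=y\cdot f(g)\quad(y\in Q^-,\ g\in G_n),
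\]
where $U^-$ acts trivially on the tensor product and $G_n$ acts by right
translations. We write $\rho^{\times r}$ for the product of $r$ copies of
$\rho$. Using the upper parabolic subgroup would give a representation
isomorphic to $\rho^{\times r}$, by conjugation by a block permutation.

\section{The first main result ($\ell\neq2$)}

In this section $\ell$ is odd. By \cite{KM} Theorem 3.4, proving Theorem
\ref{main1} amounts to finding a distinguished lift of any distinguished
cuspidal $\flb$-representation. We reduce this to Propositions \ref{average} and
\ref{congruence}.

\subsection{}\label{cases}
We consider two involutions $\s$ of $\kk^n$, and let them act on $G_n$ by
conjugation. The group of fixed points is denoted by $H=H_n$.
\begin{itemize}
\item \emph{Galois case.} The field $\kk$ is quadratic over a subfield $\kk_0$,
and $\s$ is the Galois conjugation of coordinates. Thus $H_n=\GL_n(\kk_0)$.
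\item \emph{Levi case.} The involution $\s$ multiplies the $i$th coordinate by
$(-1)^i$. Thus $H_n$ consists of the $g$ such that $g_{ij}=0$ whenever $i-j$ is
odd. For even $n$, it is conjugate to $G_{n/2}\times G_{n/2}$.
\end{itemize}
Call $n$ \emph{admissible} if we are in the Galois case or if $n$ is even. Then
$q^{n/2}$ is an integer. For representations of $G_n$, distinction refers to
$H_n$. A $\s$-self-dual representation $V$ is distinguished if and only if
$V^H\neq0$, because $(V^\vee)^H\simeq(V^\s)^H=V^H$.

The finite form of Theorem \ref{main1} is as follows.

\begin{theo}\label{finite}
Let $n$ be admissible and $V$ be a $\s$-self-dual, distinguished, cuspidal
$\flb$-representation of $G_n$. Then $V$ has a distinguished lift. If $V$ is not
supercuspidal, all its lifts are distinguished.
\end{theo}

\subsection{}
Let $\kk$ be the residue field of $F$ and fix a uniformizer $\varpi$. A cuspidal
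representation $\pi$ of level $0$ of $\GL_n(F)$ has a \emph{type} $V$, the
cuspidal representation of $G_n$ on the vectors fixed by $1+\Mat_n(\pp)$.
Compact induction from $F^\times\GL_n(\oo)$ shows that
$\pi\mapsto(V,\omega_\pi(\varpi))$ is a bijection onto the pairs made of a
cuspidal representation of $G_n$ and a non-zero scalar, and that it is
compatible with reduction mod $\ell$ (\cite{Vig} III.3).

We place ourselves in the Galois case if $F/F_0$ is unramified, and in the Levi
case otherwise. In both cases, the type of $\pi^{\vee\s}$ is isomorphic to
$V^{\vee\s}$. Here is the reduction that we borrow from \cite{KMS1}.

\begin{prop}[\cite{KMS1} Proposition 4.40, Lemma 6.5 and Theorem 4.45]
\label{reduction}\leavevmode
\begin{enumerate}
\item With a distinguished cuspidal $\flb$-representation $\pi$ of $\GL_n(F)$
are associated a quadratic extension $T/T_0$ of local fields of residual
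characteristic $p$, and a $\GL_m(T_0)$-distinguished cuspidal representation
$\pi_{\rm t}$ of level $0$ of some $\GL_m(T)$. If $\pi_{\rm t}$ has a
distinguished lift, so has $\pi$.
\item Let $n\geq2$ and let $\pi$ be a $\s$-self-dual cuspidal representation of
level $0$ of $\GL_n(F)$, over $\flb$ or $\qlb$, with type $V$. Then $\pi$ is
distinguished if and only if $\omega_\pi$ is trivial on $F_0^\times$ and
\begin{enumerate}
\item when $F/F_0$ is unramified, $V$ is distinguished;
\item when $F/F_0$ is ramified, $n$ is even and the
$G_{n/2}\times G_{n/2}$-invariant linear forms on $V$ form a line, on which
$s=\left(\begin{smallmatrix}0&1_{n/2}\\1_{n/2}&0\end{smallmatrix}\right)$
acts by $\omega_\pi(\varpi)$.
\end{enumerate}
\end{enumerate}
\end{prop}

We also recall that, for admissible $n$, a distinguished cuspidal
$\qlb$-representation of $G_n$ is $\s$-self-dual and its invariant linear forms
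form a line (\cite{Gow} in the Galois case, and \cite{KMS1} Proposition 3.13 in
the Levi case).

\begin{proof}[Proof that Theorem \ref{finite} implies Theorem \ref{main1}]
Let $\pi$ be distinguished and cuspidal. By Proposition \ref{reduction}(1), we
may assume that it has level $0$. If $n=1$, its Teichm\"uller lift is
distinguished. Let $n\geq2$, and choose $\varpi$ so that $F_0$ has uniformizer
$\varpi$ or $\varpi^2$. As $\pi$ is $\s$-self-dual (\cite{Sec} Theorem 4.1),
Proposition \ref{reduction}(2) shows that Theorem \ref{finite} applies to its
type $V$. Let $\widetilde V$ be a distinguished lift of $V$.

If $F/F_0$ is unramified, put $c=1$. Otherwise, let $c=\pm1$ be the sign by
which $s$ acts on the $G_{n/2}\times G_{n/2}$-invariant forms on $\widetilde V$.
A suitably scaled such form reduces to a non-zero form on $V$. So $c$ reduces to
$\omega_\pi(\varpi)$ in both cases, and the representation $\widetilde\pi$ given
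by the pair $(\widetilde V,c)$ is a lift of $\pi$. Its central character is
trivial on $F_0^\times$ and its type is $\s$-self-dual, so $\widetilde\pi$ is
$\s$-self-dual. It is distinguished by Proposition \ref{reduction}(2).
\end{proof}

\subsection{}\label{facts}
We need two known facts about $\flb$-representations of $G_n$.
\begin{itemize}
\item[(A)] If $V$ is cuspidal and not supercuspidal, there are a unique
factorization $n=dr$, with $r\geq2$, and a unique supercuspidal representation
$\rho$ of $G_d$ such that $V$ is a subquotient of $\rho^{\times r}$. The integer
$r$ is a power of $\ell$ times the order of $q^d$ mod $\ell$
(\cite{Vig} III.2.5, see also \cite{KMS1} Proposition 3.9).
\item[(B)] If $d$ is admissible, every $\s$-self-dual supercuspidal
representation of $G_d$ is distinguished (\cite{Sec} Lemmas 2.5 and 2.19).
\end{itemize}
The next two propositions will be proved in \S\ref{proofaverage} and
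\S\ref{proofcongruence}. In both, $n$ is admissible and $V$ is a cuspidal
$\flb$-representation of $G_n$ such that $V^{H_n}\neq0$.

\begin{prop}\label{average}
If $q^{n/2}\not\equiv1$ mod $\ell$, every lift of $V$ is distinguished.
\end{prop}

\begin{prop}\label{congruence}
Suppose that $V$ is a subquotient of $\rho^{\times r}$, where $r\geq2$ and $\rho$
is a cuspidal representation of $G_d$, with $d$ admissible and
$\rho^{H_d}\neq0$. Then $q^{n/2}\equiv(-1)^r$ mod $\ell$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{finite}]
As $V^H\neq0$, the representation $V$ is a quotient of $\flb[G_n/H]$. It thus
occurs in the reduction of an irreducible component $\widetilde V$ of
$\qlb[G_n/H]$, and $\widetilde V$ is distinguished. If $V$ is supercuspidal,
then $\widetilde V$ must be cuspidal, so it is a lift of $V$.

Suppose now that $V$ is not supercuspidal, and let $d,r,\rho$ be as in (A). By
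Proposition \ref{average}, it is enough to rule out the congruence
$q^{n/2}\equiv1$. Assume that it holds. If $r$ were even, the order of $q^d$
would divide $r/2$, contradicting (A) since $\ell$ is odd. So $r$ is odd, and
$d=n/r$ is admissible. By the uniqueness in (A), $\rho$ is $\s$-self-dual, whence
$\rho^{H_d}\neq0$ by (B). Proposition \ref{congruence} now gives $1\equiv-1$ mod
$\ell$, a contradiction.
\end{proof}

\section{Gamma factors over finite fields}

No involution appears in this section. We define $\Gamma$ and compute it for the
pair $(V,\rho)$ of Proposition \ref{congruence}.

\subsection{}
For any $n$, we denote by $e$ the idempotent
$|N|^{-1}\sum_{x\in N}\psi(x)^{-1}x$ of $R[G_n]$. The \emph{Whittaker vectors} of
a representation $A$ are the elements of $A^\psi=eA$. The functor
$A\mapsto A^\psi$ is exact, and $A$ is \emph{of Whittaker type} if
$\dim A^\psi=1$.

A cuspidal representation $V$ of $G_n$ is of Whittaker type, and its restriction
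to $P$ is isomorphic to $\Ind_N^P\psi$ (\cite{Vig} III.1.1). Therefore
\begin{equation}\label{lines}
V=\bigoplus_{x\in P/N}xV^\psi .
\end{equation}
The sum of the lines other than $V^\psi$ is $N$-stable, hence killed by $e$. So
the operators $xex^{-1}$ are the projectors of this decomposition, and
\begin{equation}\label{expansion}
\sum_{x\in P}x^{-1}ex=|N|\cdot{\rm id}_V .
\end{equation}

The following lemma is classical.

\begin{lemm}\label{heredity}
Whittaker vectors of $A_1\times\dots\times A_t$ are supported in $Q^-U$, and
$f\mapsto f(1)$ maps their space isomorphically onto
$A_1^\psi\otimes\dots\otimes A_t^\psi$.
\end{lemm}

\begin{proof}
The double cosets $Q^-wN$, for permutation matrices $w$, cover $G_n$. If
$w\notin M$, there is an $i$ such that $w(i)$ lies in a later block than
$w(i+1)$. Then $w$ conjugates the root subgroup of index $(i,i+1)$ into $U^-$.
As $\psi$ is non-trivial on this subgroup, a Whittaker vector $f$ vanishes at
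$w$. On the remaining coset $Q^-N=Q^-U$, we have
\begin{equation}\label{bigcell}
f(yu)=\psi(u)\,y\cdot f(1)\qquad(y\in Q^-,\ u\in U),
\end{equation}
and this formula defines a Whittaker vector exactly when $N\cap M$ acts on $f(1)$
by $\psi$.
\end{proof}

\subsection{}
Let $A$ and $B$ be representations of $G_a$ and $G_b$. We identify $A\otimes B$
with $B\otimes A$ by exchanging the factors. For $Z\in\Mat_{a,b}(\kk)$, put
\[
w(Z)=\begin{pmatrix}Z&1_a\\1_b&0\end{pmatrix}
=\begin{pmatrix}1_a&Z\\0&1_b\end{pmatrix}w(0)
=w(0)\begin{pmatrix}1_b&0\\Z&1_a\end{pmatrix}.
\]
Since $w(Z)\diag(y,x)=\diag(x,y)\,w(x^{-1}Zy)$ for $x\in G_a$ and $y\in G_b$, the
formula
\[
Tf(g)=\sum_{Z}f(w(Z)g)
\]
defines an intertwining operator $T:A\times B\to B\times A$, natural in $A$ and
$B$. If $A$ and $B$ are of Whittaker type, Lemma \ref{heredity} provides a unique
scalar $\Gamma(A,B)\in R$ such that
\begin{equation}\label{defgamma}
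Tf(1)=\Gamma(A,B)\,f(1)\qquad\text{for all }f\in(A\times B)^\psi .
\end{equation}

\begin{lemm}\label{mult}
Let $A,A',A_1,A_2,B$ be representations of Whittaker type.
\begin{enumerate}
\item If $A'$ is a subquotient of $A$, then $\Gamma(A',B)=\Gamma(A,B)$.
\item We have $\Gamma(A_1\times A_2,B)=\Gamma(A_1,B)\,\Gamma(A_2,B)$.
\end{enumerate}
\end{lemm}

\begin{proof}
The first assertion follows from the naturality of $T$ and the exactness of
$A\mapsto A^\psi$. For the second, let $f$ be a non-zero Whittaker vector of
$(A_1\times A_2)\times B=A_1\times A_2\times B$, and put
\[
f'(g)=\sum_{Z_2}f\bigl(\diag(1_{a_1},w(Z_2))\,g\bigr),\qquad
f''(g)=\sum_{Z_1}f'\bigl(\diag(w(Z_1),1_{a_2})\,g\bigr),
\]
where $Z_i$ runs over $\Mat_{a_i,b}(\kk)$. These functions are obtained by
applying the operators induced from $1\otimes T$ and $T\otimes1$, so they are
Whittaker vectors of $A_1\times B\times A_2$ and $B\times A_1\times A_2$. The
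function $g\mapsto f(\diag(1_{a_1},g))$ lies in $A_1\otimes(A_2\times B)^\psi$,
whence $f'(1)=\Gamma(A_2,B)f(1)$. In the same way,
$f''(1)=\Gamma(A_1,B)f'(1)$. Finally,
\[
\diag(1_{a_1},w(Z_2))\,\diag(w(Z_1),1_{a_2})=w(Z)
\quad\text{with}\quad Z=\begin{pmatrix}Z_1\\Z_2\end{pmatrix},
\]
so that $f''(1)=\Gamma(A_1\times A_2,B)f(1)$.
\end{proof}

\subsection{}
The sign in Proposition \ref{congruence} comes from the next computation.

\begin{lemm}\label{diagonal}
If $\rho$ is a cuspidal representation of $G_d$, then
$\Gamma(\rho,\rho)=-\omega_\rho(-1)\,q^{d(d-1)/2}$.
\end{lemm}

\begin{proof}
Let $j$ span $\rho^\psi$, and define a linear form $\xi$ on $\rho$ by
$ev=\xi(v)j$. Let $f$ be the Whittaker vector of $\rho\times\rho$ with
$f(1)=j\otimes j$. The matrix $w(Z)$ lies in $Q^-U$ only if $Z$ is invertible,
and for $g\in G_d$ we have
\[
w(g^{-1})=\begin{pmatrix}g^{-1}&0\\1&-g\end{pmatrix}
\begin{pmatrix}1&g\\0&1\end{pmatrix}.
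\]
By \eqref{bigcell}, the value of $f$ at this matrix is
$\omega_\rho(-1)\,\psi(g_{d,1})\,g^{-1}j\otimes gj$. Applying $\xi\otimes\xi$ to
\eqref{defgamma}, and noting that $\xi(g^{-1}j)\,\xi(gj)=\xi(g^{-1}egj)$, we get
\[
\Gamma(\rho,\rho)=\omega_\rho(-1)\sum_{g\in G_d}\psi(g_{d,1})\,\xi(g^{-1}egj).
\]
The cosets $P_dg$ are parametrized by the last row $y\neq0$ of $g$. By
\eqref{expansion}, the coset of $y$ contributes $|N_d|\,\psi(y_1)$ to the sum. It
remains to observe that $\sum_{y\neq0}\psi(y_1)=-1$ and $|N_d|=q^{d(d-1)/2}$.
\end{proof}

Consequently, if $V$ is a cuspidal subquotient of $\rho^{\times r}$ and $n=dr$,
then
\begin{equation}\label{firstvalue}
\Gamma(V,\rho)=\Gamma(\rho,\rho)^r=(-\omega_\rho(-1))^r\,q^{n(d-1)/2}.
\end{equation}

\section{Gamma factors and distinction}

We return to the two cases of \S\ref{cases}. In the Galois case, we take $\psi$
trivial on $\kk_0$. Then, in both cases, $\psi$ is trivial on $N\cap H$.

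\subsection{}
The following lemma is a form of \cite{AM} Proposition 4.3 and \cite{Sec} Remark
2.15. We give a direct proof.

\begin{lemm}\label{nonzero}
For a cuspidal representation $V$ of $G_n$, the projector $e$ is injective on
$V^{P\cap H}$. In particular, $\dim V^{P\cap H}\leq1$.
\end{lemm}

\begin{proof}
Embed $G_i$ in the upper left corner of $G_n$, and let $N^{(i)}$ be the subgroup
of the elements of $N$ whose upper left $i\times i$ block is the identity. Given
a non-zero $v\in V^{P\cap H}$, let $v_i$ be its $\psi$-isotypic component for
$N^{(i)}$. Thus $v_n=v$ and $v_1=ev$. As $P_i$ normalizes $N^{(i)}$ and fixes its
character $\psi$, the vector $v_i$ is fixed by $P_i\cap H$.

Suppose that $i\geq2$ and $v_i\neq0$. Identify the unipotent radical $U_i$ of
$P_i$ with the columns $x\in\kk^{i-1}$. Write $v_i=\sum_y v_{i,y}$, where $y$
runs over the rows of length $i-1$ and $U_i$ acts on $v_{i,y}$ by
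$x\mapsto\psi(yx)$. As $N^{(i-1)}=U_iN^{(i)}$, we have $v_{i-1}=v_{i,\eta}$ with
$\eta=(0,\dots,0,1)$.

The vector $v_{i,0}$ is fixed by the unipotent radical of type $(i-1,n-i+1)$, so
it is zero by cuspidality. Hence $v_{i,y}\neq0$ for some $y\neq0$, and the
corresponding character is trivial on $U_i\cap H$. This means that $y$ has its
entries in $\kk_0$ in the Galois case, and that $y_m=0$ for $m\equiv i$ mod $2$
in the Levi case. In both cases $y\in\eta H_{i-1}$. Since $H_{i-1}$ fixes $v_i$,
we deduce that $v_{i-1}\neq0$. By descending induction, $ev\neq0$.
\end{proof}

\subsection{}\label{proofaverage}
We can now lift invariant vectors.

\begin{proof}[Proof of Proposition \ref{average}]
Let $j$ span $V^\psi$. It is fixed by $N\cap H$, and the vector
\[
v=\sum_{x\in(P\cap H)/(N\cap H)}xj
\]
is non-zero by \eqref{lines}. Since $V^H\neq0$, Lemma \ref{nonzero} gives
$V^{P\cap H}=V^H$, so $v$ is fixed by $H$. Let $L$ be a stable lattice in a lift
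of $V$. As $N\cap H$ is a $p$-group, $j$ lifts to a vector
$\tilde\jmath\in L$ fixed by $N\cap H$. Then
\[
\sum_{h\in H/(N\cap H)}h\tilde\jmath
\]
is fixed by $H$ and reduces to $[H:P\cap H]\,v$. This index is the number of last
rows of elements of $H$, namely $q^{n/2}-1$, which is prime to $\ell$. So the
lift has a non-zero $H$-fixed vector. As its coefficient field has
characteristic $0$, it is distinguished.
\end{proof}

\subsection{}
Cuspidality restricts the support of invariant functions.

\begin{lemm}\label{support}
Let $A$ be a representation of $G_a$ and $B$ be a cuspidal representation of
$G_b$, with $a<b$. If $\phi\in A\times B$ is fixed by $H=H_{a+b}$, then
$\phi(u)=0$ for all $u\in U$ outside $H$.
\end{lemm}

\begin{proof}
Let $E=\kk^{a+b}$, and let $L_0$ be the span of the last $b$ basis vectors. Its
stabilizer is $Q^-$, which acts on $A$ through $\GL(E/L_0)$ and on $B$ through
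$\GL(L_0)$. Put $L=u^{-1}L_0$ and $I=L\cap\s L$. We have $\s L\neq L$, for
otherwise $u\s(u)^{-1}$ would lie in $U\cap Q^-=\{1\}$. Also $\dim I\geq b-a>0$.
So $I$ is a non-zero, proper, $\s$-stable subspace of $L$.

Let $x_0:L\to I$ be any linear map vanishing on $I$. Extend it to a linear map
$x:E\to I$ vanishing on $\s L$. Then $\s x\s$ takes values in $I$ and vanishes on
$L$. Hence $h=1+x+\s x\s$ is a unipotent element of $H$, which acts as $1+x_0$ on
$L$ and trivially on $E/L$. It follows that $uhu^{-1}\in Q^-$ and
\[
\phi(u)=\phi(uh)=(uhu^{-1})\cdot\phi(u).
\]
Letting $x_0$ vary, we see that $\phi(u)\in A\otimes B^{Y}$, where $Y$ is the
unipotent radical of the stabilizer of $uI$ in $\GL(L_0)$. Since $B$ is cuspidal,
$B^Y=0$.
\end{proof}

\subsection{}\label{proofcongruence}
Here is the second evaluation of the gamma factor.

\begin{prop}\label{secondvalue}
Let $d<n$ be admissible integers, and let $V$ and $\rho$ be cuspidal
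representations of $G_n$ and $G_d$ such that $V^{H_n}\neq0$ and
$\rho^{H_d}\neq0$. Then $\Gamma(V,\rho)=q^{nd/2}$.
\end{prop}

\begin{proof}
Write $H=H_{n+d}$. Let $M,U,Q^-$ correspond to the blocks $(n,d)$, and let $U'$
be the analogue of $U$ for $(d,n)$. Since $n$ and $d$ are admissible, we have
\[
Q^-\cap H=(H_n\times H_d)(U^-\cap H),\qquad w(0)\in H,\qquad
|U\cap H|=|U'\cap H|=q^{nd/2}.
\]
Choose non-zero vectors $v_1\in V^{H_n}$ and $v_2\in\rho^{H_d}$. There is an
$H$-fixed function $\phi\in V\times\rho$, supported on $Q^-H$, such that
$\phi(1)=v_1\otimes v_2$. If $u\in U\cap Q^-H$, then
$u\s(u)^{-1}\in U\cap Q^-=\{1\}$. So $\phi$ vanishes on $U\smallsetminus H$, and
\begin{equation}\label{count}
T\phi(1)=\sum_{u\in U}\phi(uw(0))=\sum_{u\in U}\phi(u)=q^{nd/2}\,\phi(1).
\end{equation}
We now pass to Whittaker vectors. As $N=(N\cap M)U$ and $\psi$ is trivial on
$U\cap H$, we have
\[
(e\phi)(1)=\frac1{|N|}\sum_{x\in N\cap M}\ \sum_{u\in U}
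\psi(xu)^{-1}\,x\cdot\phi(u)=q^{-nd/2}\,(e\otimes e)\,\phi(1).
\]
This is $q^{-nd/2}\,ev_1\otimes ev_2$, which is non-zero by Lemma \ref{nonzero}.
The function $T\phi\in\rho\times V$ is fixed by $H$, so it vanishes on
$U'\smallsetminus H$ by Lemma \ref{support}. The same computation therefore
applies to it and, together with \eqref{count}, gives
\[
T(e\phi)(1)=(eT\phi)(1)=q^{-nd/2}\,(e\otimes e)\,T\phi(1)=q^{nd/2}\,(e\phi)(1).
\]
We conclude by taking $f=e\phi$ in \eqref{defgamma}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{congruence}]
As $-1\in H_d$, we have $\omega_\rho(-1)=1$. Comparing \eqref{firstvalue} with
Proposition \ref{secondvalue}, we obtain
$(-1)^r\,q^{n(d-1)/2}=q^{nd/2}$ in $\flb$, that is, $q^{n/2}=(-1)^r$.
\end{proof}

This completes the proof of Theorem \ref{main1}.

\section{The second main result ($\ell=2$)}

In this section, $R$ has characteristic $2$. Distinguished irreducible
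representations being $\s$-self-dual (\cite{Sec} Theorem 4.1), Theorem
\ref{main2} will follow once we have constructed a non-zero invariant linear form
on any $\s$-self-dual cuspidal representation $\pi$ of $\GL_n(F)$.

\subsection{}
By assumption, there is a non-zero bilinear form $B$ on $\pi$ such that
\begin{equation}\label{invariance}
B(gv,\s(g)v')=B(v,v')
\end{equation}
for all $g\in\GL_n(F)$, and it is unique up to a scalar by Schur's lemma. The
form $(v,v')\mapsto B(v',v)$ also satisfies \eqref{invariance}. It is thus equal
to $cB$ with $c^2=1$, and $c=1$ because $R$ has characteristic $2$. So $B$ is
symmetric, $v\mapsto B(v,v)$ is additive, and
\[
\Lambda(v)=B(v,v)^{1/2}
\]
is a linear form on $\pi$. By \eqref{invariance}, it is invariant under
$\GL_n(F_0)$.

\subsection{}
It remains to see that $\Lambda\neq0$. Let $N$ and $P$ now denote the upper
unitriangular and mirabolic subgroups of $\GL_n(F)$. Take a non-trivial character
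$\psi$ of $F$ trivial on $F_0$, so that the associated character of $N$ satisfies
$\psi\circ\s=\psi^{-1}$. By \cite{Vig} III.1.1, the space $\Hom_N(\pi,\psi)$ is a
line, and we may identify the restriction of $\pi$ to $P$ with the compactly
induced representation $\ind_N^P\psi$.

The restriction of $\pi^\s$ to $P$ is then $\ind_N^P\psi^{-1}$, whose
contragredient is $\Ind_N^P\psi$. Hence the bilinear forms on $\pi$ satisfying
\eqref{invariance} for all $g\in P$ are parametrized by
\[
\Hom_P(\pi,\Ind_N^P\psi)\simeq\Hom_N(\pi,\psi),
\]
and are all proportional. It follows that
\[
B(f,f')=\int_{N\backslash P}f(x)\,f'(\s(x))\,dx
\qquad(f,f'\in\ind_N^P\psi)
\]
for some non-zero $R$-valued right invariant measure $dx$ on $N\backslash P$.

Choose $m\geq1$ such that $\psi$ is trivial on $\pp^m$, and let
$K=P\cap(1+\Mat_n(\pp^m))$. Let $f$ be the function supported on $NK$ with
$f(uk)=\psi(u)$ for $u\in N$ and $k\in K$. As $K$ is $\s$-stable,
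$x\mapsto f(x)f(\s(x))$ is the characteristic function of $NK$. So $B(f,f)$ is
the volume of $N\backslash NK$, which is non-zero since $K$ is a pro-$p$-group.
Thus $\Lambda(f)\neq0$, and Theorem \ref{main2} is proved. \qed

\end{document}
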